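\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand\C{\mathbb C}
\newcommand\EE{\mathbb E}
\newcommand\Om{\Omega}
\newcommand\dee{\partial}
\newcommand\ov{\overline}
\newcommand\F{\mathcal F}

\begin{document}

\title{The complexity of the Bergman kernel of an arbitrary plane domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bell determined the finitely connected domains whose Bergman kernel is a rational combination of two functions of one complex variable. We solve the same problem for all plane domains. The main step is a converse to Bell's three-function formula: if the kernel is $A(z)\ov{A(w)}$ times a rational combination of two functions, then the domain is finitely connected up to a polar set. The same conclusion holds with any number of functions in the numerator when the denominator involves only one. The corresponding statements for the Szeg\H o kernel are false.
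\end{abstract}

\maketitle

\section{Introduction}

If $f$ maps a domain conformally onto the unit disc, then the Bergman kernel of the domain is
\[
K(z,w)=\frac{f'(z)\ov{f'(w)}}{\pi(1-f(z)\ov{f(w)})^2}.
\]
Bell \cite{B1,B2,B3} extended this formula to finitely connected domains without point boundary components. He obtained
\begin{equation}\label{bell}
K(z,w)=A(z)\ov{A(w)}\,R\bigl(H_1(z),H_2(z),\ov{H_1(w)},\ov{H_2(w)}\bigr),
\end{equation}
where $R$ is rational, $H_1$ and $H_2$ generate the function field of the double, and $A$ may be taken to be the derivative of a proper map $f$ onto the disc. His main theorem in \cite{B3} shows that, for such a domain of connectivity greater than one, the three functions can be reduced to two exactly when $f$ and $f'$ are algebraically dependent. These results, like the later ones in \cite{B4,B5}, assume finite connectivity and rest on the compactness of the double.

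In this paper we remove every hypothesis on the domain. We show that a formula of the shape \eqref{bell}, with arbitrary functions $A$, $H_1$, $H_2$, forces finite connectivity up to a polar set. No algebraic relation among the functions is assumed, and the boundary may be, for example, a Cantor set. The Szeg\H o kernel behaves differently: it is generated by two functions on some infinitely connected domains. The proof must therefore use something that distinguishes the Bergman kernel from the square of the Szeg\H o kernel. It uses the period conditions that come from the Green's function.

\section{Statement of main results}

Let $\Om\subset\C$ be any domain whose Bergman kernel $K$ is not identically zero. Equivalently, the complement of $\Om$ is not polar \cite{Ca}. Let $\Om^*$ be the set of points of the Riemann sphere near which the complement of $\Om$ is polar. Then $\Om^*$ is a domain, $\Om^*\setminus\Om$ is polar, and the two domains have the same Bergman kernel (regarded as a differential at infinity). So the kernel can only give information about $\Om^*$. If $\Om^*$ is finitely connected, then none of its boundary components is a point.

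We call $k(z,w)$ a \emph{rational combination} of $H_1,\dots,H_m$ if the $H_j$ are meromorphic on a disc $U\subset\Om$ and $k$ is, on $U\times U$, a quotient of polynomials in the $H_j(z)$ and $\ov{H_j(w)}$ whose denominator is not identically zero. This is less restrictive than the definition in \cite{B3}, where the $H_j$ are holomorphic on all of $\Om$.

\begin{thm}\label{two}
The Bergman kernel of $\Om$ is a rational combination of two functions if and only if one of the following holds.
\begin{enumerate}
\item $\Om^*$ is simply connected.
\item $\Om^*$ is $n$-connected with $1<n<\infty$, and $f$ and $f'$ are algebraically dependent for some (equivalently, every) proper holomorphic map $f$ of $\Om^*$ onto the unit disc.
\end{enumerate}
It is a rational combination of one function if and only if $\Om^*$ is simply connected and, for a Riemann map $f$, the field $\C(f,f')$ is generated by one element.
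\end{thm}

For a square, the Riemann map can be chosen so that $(f')^2=c(1-f^4)$, which is a curve of genus one. Thus algebraic dependence of $f$ and $f'$ does not suffice for a single generator, and that implication of \cite[Theorem 2.2a]{B3} needs the additional condition given here.

Theorem \ref{two} follows from a converse to formula \eqref{bell}.

\begin{thm}\label{three}
The domain $\Om^*$ is finitely connected if and only if there is a meromorphic function $A\not\equiv0$ on a disc in $\Om$ such that $K(z,w)/(A(z)\ov{A(w)})$ is a rational combination of two functions.
\end{thm}

Say that $k(z,w)$ has \emph{finite rank} if it is a finite sum $\sum p_j(z)\ov{c_j(w)}$ with meromorphic $p_j$ and $c_j$. The next theorem places no limit on the number of functions.

\begin{thm}\label{denom}
The domain $\Om^*$ is finitely connected if and only if there are a nonconstant meromorphic function $t$ on $\Om$ and a nonzero polynomial $Q$ such that
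\[
Q\bigl(t(z),\ov{t(w)}\bigr)K(z,w)
\]
has finite rank.
\end{thm}

In Theorems \ref{three} and \ref{denom}, the existence of the formulas for finitely connected domains is due to Bell; see \cite[Theorem 2.3]{B3} and \cite[Theorem 6.2]{B4}. We prove the converses.

Bell's theorem also says that two functions generate the Bergman kernel exactly when two functions generate the Szeg\H o kernel. This part does require finite connectivity.

\begin{cor}\label{szego}
Let $E\subset\mathbb R$ be compact, and suppose that infinitely many of its components are nondegenerate intervals. Define the Szeg\H o kernel $S$ of the complement of $E$ as the limit of the Szeg\H o kernels for finite unions of intervals decreasing to $E$. Then $S$ is a rational combination of two functions, and $(z-\bar w)^2S(z,w)^2$ has finite rank. The Bergman kernel is not a rational combination of two functions.
\end{cor}

One would like to know that $\Om^*$ is finitely connected whenever $K$ is a rational combination of finitely many functions. We do not prove this. Our results do not cover a general rational combination of three or more functions.

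We prove Theorem \ref{denom} in \S\S4--5, Theorem \ref{three} in \S6, and the remaining statements in \S7.

\section{Preliminaries}

Write $\dee=\dee/\dee z$ and $K_w=K(\cdot,w)$. A nonzero Bergman space in the plane is infinite dimensional \cite{Wi}. Given distinct points $w_1,\dots,w_N$, we may therefore take a nonzero element vanishing at all of them and divide out its zero at $w_1$. This shows that the functions $K_w$ are linearly independent. In particular, $K$ does not have finite rank.

Our first lemma is a form of the classical argument for separately rational functions. It concerns identities
\begin{equation}\label{PQ}
k(z,w)\sum_j q_j(z)\ov{b_j(w)}=\sum_l p_l(z)\ov{c_l(w)}
\end{equation}
in which the first sum is not identically zero. We may always take the $q_j$, and also the $b_j$, to be linearly independent. Let $\F(k)$ be the field generated over $\C$ by those functions $k(\cdot,w)$ that are not identically infinite.

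\begin{lem}\label{field}
Let $k$ be meromorphic in $(z,\bar w)$ on $\Om\times\Om$.
\begin{enumerate}
\item[(a)] If \eqref{PQ} holds with functions meromorphic on $\Om$, then $\F(k)$ lies in the field generated by the $p_l$ and $q_j$.
\item[(b)] If $k$ is Hermitian and is a rational combination of $H_1,\dots,H_m$, then $\F(k)\subset\C(H_1,\dots,H_m)$, and \eqref{PQ} holds with all the functions in $\F(k)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), fix $w_0$. Multiply the $b_j$ and $c_l$ by a power of a local coordinate so that the $b_j$ are finite and not all zero at $w_0$, and let $w\to w_0$. The right side stays in the span of the $p_l$.

For (b), we have \eqref{PQ} on some $U\times U$, with functions in $\C(H_1,\dots,H_m)$. For $w$ in a suitable smaller disc $U'$, the functions $k(\cdot,w)$ generate a subfield $\F_0$ of this field. The equations \eqref{PQ} for $w\in U'$ form a homogeneous linear system over $\F_0$ in the unknowns $q_j,p_l$. It has a solution with $q\ne0$ in an extension field, and hence one in $\F_0$. Exchanging the variables, we may also take $b_j,c_l\in\F_0$. The identity now holds on $\Om\times\Om$, and (a) gives $\F(k)=\F_0$.
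\end{proof}

We call $\Om$ \emph{normalized} if $\Om=\Om^*$ and $\infty\in\Om$. This can be arranged by passing to $\Om^*$ and applying a M\"obius map, and we assume it for the rest of this section. The complement $E$ is then compact in $\C$, and \emph{an open set that meets $E$ meets it in a nonpolar set}. A \emph{piece} of $E$ is a nonempty relatively open and closed subset. Every piece has positive harmonic measure. We refer to \cite{Do,Ra} for standard potential theory.

Let $G$ be the positive Green's function, so that
\[
K(z,w)=-\frac2\pi\frac{\dee^2G}{\dee z\,\dee\bar w},\qquad
\Lambda_w(z):=-\frac2\pi\frac{\dee^2G}{\dee z\,\dee w}.
\]
The only pole of $\Lambda_w$ is at $w$, and $\Lambda_w(z)=\Lambda_z(w)$. Fix a finite point $a\in\Om$ and put $g=G(\cdot,a)$. Let $g_j\uparrow g$ be the corresponding functions for a smooth exhaustion of $\Om$, extended by zero.

The next lemma comes from an estimate of Chen \cite{Ch} and Herbort \cite{He}.

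\begin{lem}\label{herbort}
If $h$ is in the Bergman space and $g(z_n)\to0$, then $|h(z_n)|^2/K(z_n,z_n)\to0$.
\end{lem}

\begin{proof}
Put $G_n=G(\cdot,z_n)$. Let $\chi$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Solve $\bar\dee v=h\,\bar\dee\chi(G_n)$ by H\"ormander's theorem with the subharmonic weight $-2G_n+e^{-G_n}$. This gives $\int|v|^2e^{2G_n}\le C\int_{G_n>1}|h|^2$ with an absolute constant, and hence $v(z_n)=0$. Evaluating the holomorphic function $\chi(G_n)h-v$ at $z_n$ yields
\[
|h(z_n)|^2\le C'K(z_n,z_n)\int_{G_n>1}|h|^2 .
\]
By Harnack's inequality $G_n\to0$ locally uniformly, so the integral tends to zero.
\end{proof}

Call a function $u$ \emph{small} at a piece $E'$ if $|u|\le Cg$ at the points of $\Om$ near $E'$. By Harnack's inequality, $G(\cdot,w)$ and its derivatives in $w$ are small at $E$, uniformly for $w$ in compact sets.

\begin{lem}\label{small}
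If $u\ge0$ is subharmonic and small at $E'$, then $u$ extends across $E'$ to a bounded subharmonic function that vanishes on $E'$ outside a polar set.
\end{lem}

\begin{proof}
The functions $(u-C(g-g_j))^+$ are subharmonic, vanish near $E'$, and increase to $u$. Take the upper regularization of their limit.
\end{proof}

Bounded subharmonic functions are locally in $W^{1,2}$. Hence a harmonic function that is small at $E'$ has square integrable gradient near $E'$.

We shall take boundary values along Brownian paths $x$ that start at $a$ and end on $E$. The function $g$ tends to zero along almost every path. Let $Z_\lambda=Z_\lambda(x)$ be the first point of $x$ at which $g=\lambda$. For a regular value $\lambda$, its distribution is $|\nabla g|\,|dz|/2\pi$ on the level set, because $g-\lambda$ is the Green's function of $\{g>\lambda\}$.

If $u$ is real, harmonic, and small at $E$, then $u^2/g$ is small at $E$ and has Laplacian $2g|\nabla(u/g)|^2$. The coarea formula and Lemma \ref{small} give, for small $\epsilon$,
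\begin{equation}\label{energy}
\int_0^\epsilon \EE\Bigl|\frac{\dee u}{\dee g}(Z_\lambda)-\frac ug(Z_\lambda)\Bigr|^2\frac{d\lambda}\lambda
=\frac1{2\pi}\int_{g<\epsilon}g\,\Bigl|\nabla\frac ug\Bigr|^2<\infty .
\end{equation}
The bound is uniform for $u=G(\cdot,w)$ with $w$ in a compact set.

\begin{lem}\label{martin}
There are numbers $\lambda_k\downarrow0$ such that, for almost every path $x$, there is a positive harmonic function $M_x$ with $M_x(a)=1$ and the following properties. Here $z_k=Z_{\lambda_k}(x)$.
\begin{enumerate}
\item[(a)] Both $G(Z_\lambda,\cdot)/g(Z_\lambda)$, as $\lambda\to0$, and $\dee_zG(z_k,\cdot)/\dee g(z_k)$, as $k\to\infty$, tend to $M_x$ locally uniformly. In particular,
\begin{equation}\label{Klim}
K(\cdot,z_k)/\ov{\dee g(z_k)}\longrightarrow-\tfrac2\pi\,\dee M_x .
\end{equation}
\item[(b)] $M_x$ is small at each piece that does not contain the end of $x$.
\item[(c)] If $u$ is real, harmonic, and small at a piece containing the end of $x$, then $\dee u(z_k)/\dee g(z_k)$ has a finite real limit.
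\end{enumerate}
\end{lem}

\begin{proof}
The first limit in (a) is Doob's theorem that Brownian paths converge in the Martin compactification \cite{Do}. Exhaust $\Om\cap\C$ by compact sets $C_k$. By \eqref{energy}, we can choose $\lambda_k$ so that the difference of the two quotients has expected squared $L^2(C_k)$ norm less than $4^{-k}$. The differences are harmonic on any given compact set for large $k$. They therefore tend to zero locally uniformly, almost surely.

For (b), let $U$ be a neighborhood of the piece whose closure contains no other points of $E$. The functions $G(z_k,\cdot)/g(z_k)$ are eventually bounded by a fixed multiple of $g$ on $\dee U$. The maximum principle, applied on an exhaustion, gives the same bound in $U\cap\Om$.

For (c), multiply $u$ by a cutoff function equal to one near the piece. A harmonic function on $\Om$ that is small at $E$ vanishes. So the product is $\int G(\cdot,w)\psi(w)\,dA(w)$ for a real $\psi\in C_0^\infty(\Om)$, and (a) applies.
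\end{proof}

\section{Construction of a slit coordinate}

In this section and the next we assume that $Q(t(z),\ov{t(w)})K(z,w)$ has finite rank and that $\Om^*$ is infinitely connected. We may divide out any factor of $Q$ that depends on only one variable. Then $Q(\cdot,y)\not\equiv0$ for every $y$. Let $\mathcal E$ be the finite dimensional space spanned by the functions $Q(t,\ov{t(w)})K_w$ with $t(w)\ne\infty$.

If $t(w)=s$, then $K_w\in\mathcal E/Q(t,\bar s)$. Since the $K_w$ are independent, $t$ has valence at most $\dim\mathcal E$. Choose a finite value $s^*$ that is taken the maximal number of times, and replace $t$ by $1/(t-s^*)$. The new function is bounded outside a compact subset of $\Om$, and so it extends to $\Om^*$. After adjusting $Q$ and $\mathcal E$, we may thus assume that $\Om$ is normalized, that $t$ has bounded valence and is bounded near $E$, and that $t(\infty)=\infty$.

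Let $\Gamma$ be the real algebraic set $\{s\in\C:Q(s,\bar s)=0\}$.

\begin{lem}\label{proper}
The map $t$ is proper over $\C\setminus\Gamma$.
\end{lem}

\begin{proof}
Write $Q(t(z),\ov{t(w)})K(z,w)=\sum p_j(z)\ov{c_j(w)}$ with the fewest possible terms. Then each $p_j$ and $c_j$ is a combination of finitely many functions $K_{w_i}$ with coefficients polynomial in $t$. Near $E$, it follows that
\[
|Q(t(z),\ov{t(z)})|\le C\sum_i|K_{w_i}(z)|^2/K(z,z).
\]
Let $\Delta$ be a disc whose closure misses $\Gamma$. By Lemma \ref{herbort}, $g$ is bounded away from zero on $t^{-1}(\Delta)$. The compact set $P=E\cap\ov{t^{-1}(\Delta)}$ thus consists of irregular boundary points, and it is polar by Kellogg's theorem.

Choose smooth functions $0\le\rho_n\le1$ that vanish near $P$, tend to one almost everywhere, and satisfy $\|\nabla\rho_n\|_2\to0$. For $\chi\in C_0^\infty(\Delta)$, Stokes' theorem gives $\int_\Om d(\rho_n\chi(t))\wedge z^k\,dt=0$. On $t^{-1}(\Delta)$ the function $z$ is bounded and $t'$ is square integrable, so we may let $n\to\infty$. By a change of variables and Weyl's lemma, the power sums $\sum_{t(z)=s}z^k$, $k\ge0$, agree almost everywhere with holomorphic functions on $\Delta$.

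Hence there is a polynomial $W(s,Z)$, monic in $Z$ and holomorphic in $s\in\Delta$, whose roots are the points of $t^{-1}(s)$ for almost every $s$. By continuity, $W(t(z),z)=0$ on $t^{-1}(\Delta)$. Let $O$ be the set of all roots, for all $s\in\Delta$. It lies in the closure of $t^{-1}(\Delta)$. It is open by Hurwitz's theorem, since no $W(\cdot,Z)$ vanishes identically. The set $O\cap E\subset P$ is polar, and is therefore empty. So the roots over a compact subset of $\Delta$ form a compact subset of $\Om$.
\end{proof}

Take a semialgebraic triangulation of the sphere whose one-skeleton contains $\Gamma$ and $\infty$ (see \cite{BCR}). There are only finitely many critical points over each face. Indeed, a connected $d$-sheeted planar branched cover of a smooth subdisc has Euler characteristic at least $2-d$, and hence at most $2d-2$ critical points. After subdividing, we may assume that the faces contain no critical values and that the open edges are smooth analytic arcs of real algebraic curves.

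Over each face, $t^{-1}$ now splits into finitely many holomorphic branches, which we call \emph{sheets}. Let $\varphi^+$ and $\varphi^-$ be sheets on opposite sides of an edge. Say that they are \emph{joined} at a point of the edge if a holomorphic branch of $t^{-1}$ near that point, with values in $\Om$, agrees with both. The set of such points is open in the edge, and we call its components \emph{gaps}.

At a critical point of multiplicity $d\ge2$ over an edge, $2d$ distinct sheets meet, and the critical value is an endpoint of a gap. If there were only finitely many gaps in all, then $\Om$ minus a finite set would consist of finitely many discs joined along finitely many arcs. This would make $\Om$ finitely connected. So some pair $\varphi^\pm$ has infinitely many gaps. Select gaps $J_1,J_2,\dots$ of this pair that tend monotonically along the edge to a point $s_0$.

Suppose that $s_1,s_2,s_3,s_4$ lie in this order on the edge, that $\varphi^+$ is joined to $\varphi^-$ at $s_1$ and $s_3$, and that it is joined to one other sheet at $s_2$ and $s_4$. Connect $s_1$ to $s_3$, and $s_2$ to $s_4$, through both faces and lift the curves. We obtain two closed curves in the sphere that meet exactly once and transversally, which is impossible. The same holds with the signs exchanged. Since there are finitely many sheets, there is an open subarc $I$, beginning in one of the $J_n$ and ending at $s_0$, along which $\varphi^+$ and $\varphi^-$ are joined to no other sheets.

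Let $F$ be the set of points of $I$ where $\varphi^\pm$ are not joined. Let $\sigma$ be the Schwarz function of $I$, that is, the holomorphic function near $I$ that equals $\bar s$ on $I$. It is algebraic, and $\rho=\bar\sigma$ is the reflection in $I$. Choose a thin, simply connected, $\rho$-symmetric neighborhood $N$ of $I$. The two sheets combine to give a univalent map
\[
\varphi:N\setminus F\to\Om,\qquad t\circ\varphi=\mathrm{id}.
\]

We claim that $\varphi(s)\to E$ as $s$ tends to a point of $F$. Otherwise one of the two sheets, say $\varphi^+$, occupies a sector at a point $z\in\Om$ with $t(z)\in F$. The sectors on both sides of it must belong to $\varphi^-$. Hence $z$ is not critical, and the sheets are joined at $t(z)$, a contradiction. In particular, $F$ is bounded and $s_0\ne\infty$.

Moreover, $F$ is nonpolar near each of its points. If it were not, the locally bounded map $\varphi$ would extend across a portion of $F$. Its open image would then meet $E$ in a nonempty polar set.

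To \emph{shrink} $N$ will mean to replace $I$ by a shorter arc of the same kind and $N$ by a thinner neighborhood. In this way $N$ can be placed in any punctured disc about $s_0$. We assume that $t(a)\notin N$, and we consider only large $n$.

Let $F_n$ be the part of $F$ between $J_n$ and $J_{n+1}$. Take mutually exterior Jordan curves $\gamma_n\subset N\setminus F$ such that $\gamma_n$ surrounds $F_n$ and no other part of $F$. By the claim, $\varphi$ maps the inside of $\gamma_n$, less $F_n$, onto $\Om\cap U_n$, where $U_n$ is one of the two regions bounded by $\varphi(\gamma_n)$. The sets $E_n=E\cap U_n$ are disjoint pieces of $E$.

\section{Proof of Theorem \ref{denom}}

We shall obtain a contradiction by estimating, in two ways, the flux of a Martin function around $E_n$.

\subsection*{Step 1: a finite dimensional space}
Choose a path ending in $E_n$ for which Lemma \ref{martin} holds. Let $M_n$ be the associated function, and let $y_n\in F_n$ be a limit point of $t(z_k)$. By \eqref{Klim}, $Q(t,\bar y_n)\dee M_n\in\mathcal E$. On $N\setminus F$ put
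\[
u_n=M_n\circ\varphi+M_n\circ\varphi\circ\rho,\qquad \eta_n=\dee u_n/\dee s .
\]
Then
\[
\eta_n(s)=\frac{e_n(s)}{Q(s,\sigma(y_n))}+\frac{\sigma'(s)\,\ov{e_n(\rho(s))}}{\bar Q(\sigma(s),y_n)},
\]
where the $e_n$ lie in a fixed finite dimensional space and $\bar Q$ has the conjugate coefficients. Since $\sigma$ is algebraic, there is a polynomial $\Pi(s,y)\ne0$ such that
\[
\frac{\Pi(s,y)}{Q(s,\sigma(y))}\in\C[s,y,\sigma(y)],\qquad
\frac{\Pi(s,y)}{\bar Q(\sigma(s),y)}\in\C[s,y,\sigma(s)].
\]
Consequently the functions $\Pi(\cdot,y_n)\eta_n$ span a finite dimensional space $\mathcal S$. The $y_n$ are distinct, so this remains true for large $n$ after we remove from $\Pi$ all factors that depend on only one variable.

By Lemma \ref{martin}(b) and the proof of Lemma \ref{small}, transferred by $\varphi$, the function $u_n$ extends to a locally bounded subharmonic function on $N\setminus F_n$. The extension vanishes on $F\setminus F_n$ outside a polar set. Select finitely many indices $i$ for which the $\Pi(\cdot,y_i)\eta_i$ span $\mathcal S$. Shrink $N$ so that it misses these $F_i$, and so that $\Pi(s,s_0)\ne0$ on $N$. The elements of $\mathcal S$ are now locally square integrable on $N$.

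\subsection*{Step 2: period conditions}
Let $J$ be one of the selected gaps with $\bar J\subset I$. In a coordinate that straightens $I$, take small discs $B$ and $B'$ centered at the endpoints of $J$. Choose points $b\in J\cap B$ and $b'\in J\cap B'$.

Let $u$ be a linear combination of the $u_n$ with $n$ large. It vanishes quasi-everywhere on the nonpolar set $F\cap B$. The Poincar\'e inequality for such functions \cite{Ma}, the mean value property, and the symmetry $u\circ\rho=u$ give
\[
|u(b)|\le C\|\nabla u\|_{L^2(B)}\le C'\|\dee u\|_{L^2(B)}.
\]
Hence there is $\psi\in L^2(B)$ with $u_n(b)=\int_B\eta_n\psi\,dA$ for all large $n$. There is a similar $\psi'$ for $B'$. By symmetry, $du_n=2\eta_n\,ds$ along $J$. So the functional
\begin{equation}\label{ell}
\ell(\eta)=2\int_b^{b'}\eta\,ds+\int_B\eta\psi\,dA-\int_{B'}\eta\psi'\,dA
\end{equation}
annihilates $\eta_n$ for all sufficiently large $n$. We consider all these functionals, for every $J$ and for arbitrarily small $B$ and $B'$.

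\subsection*{Step 3: holomorphic families}
Each $\ell$ gives a linear form $e\mapsto\ell(e/\Pi(\cdot,y))$ on $\mathcal S$ that is holomorphic in $y$ near $s_0$. Over the field of meromorphic germs at $s_0$, all these forms are spanned by those coming from finitely many $\ell_1,\dots,\ell_r$. Their common kernel in $\mathcal O_{s_0}\otimes\mathcal S$ is a direct summand, since the quotient is torsion free. Let $e^1(s,y),\dots,e^d(s,y)$ be a basis for it.

Choose a disc $\Delta$ about $s_0$ so small that
\begin{itemize}
\item the $e^\nu(\cdot,y)$ are holomorphic in $y$ and linearly independent on $\bar\Delta$;
\item for $y\in\bar\Delta\setminus\{s_0\}$, they span the common kernel of the $r$ forms at $y$;
\item $\Pi(s_0,y)\ne0$ for $y\in\bar\Delta\setminus\{s_0\}$.
\end{itemize}
Put $\eta^\nu(s,y)=e^\nu(s,y)/\Pi(s,y)$. For every functional \eqref{ell} we then have
\begin{equation}\label{vanish}
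\ell(\eta^\nu(\cdot,y))=0\quad\text{for $y$ near $s_0$}.
\end{equation}
For large $n$, all of $\ell_1,\dots,\ell_r$ annihilate $\eta_n$, and so
\begin{equation}\label{interp}
\eta_n=\sum_\nu c_{n\nu}\,\eta^\nu(\cdot,y_n).
\end{equation}
The $c_{n\nu}$ are bounded, because the $\eta_n$ are locally uniformly bounded on $N\setminus F$ by Harnack's inequality.

Shrink $N$ again so that $|\Pi|\ge c>0$ on $N\times\dee\Delta$. We may also assume that the distinct roots of $\Pi(s,\cdot)$ in $\Delta$ are holomorphic functions $Y_j(s)$ on $N$, with pairwise different values and nonvanishing derivatives. They are algebraic and tend to $s_0$ as $s\to s_0$. Two semialgebraic arcs issuing from a point are, near that point, either equal or disjoint. We may therefore arrange that each $|Y_j-s_0|$ decreases strictly along $I$, and that any two of the arcs $Y_j(I)$ are disjoint or nested.

\subsection*{Step 4: there are no residues}
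Fix $\nu$. For $s\in N\setminus F$, let $r_j(s)$ be the residue of $\eta^\nu(\cdot,Y_j(s))$ at $s$. This is holomorphic on the connected set $N\setminus F$. We claim that every $r_j$ vanishes identically.

Suppose not. Fix a gap $J$ as in Step 2, and let $p$ be its endpoint farther along $I$ from $s_0$. Among the indices with $r_j\not\equiv0$, choose $j$ to maximize $|Y_j(p)-s_0|$. Then $Y_j(p)\notin Y_i(\bar J)$ for every other index $i$ with $r_i\not\equiv0$. So we can choose $s_1\in J$ near $p$ such that $r_j(s_1)\ne0$ and the point $y_*=Y_j(s_1)$ lies on none of these other arcs. We may also require that $y_*$ is not an endpoint of any $Y_i(\bar J)$.

The set $\Sigma=\bigcup_iY_i(\bar J)$ is a finite union of disjoint compact arcs in $\Delta\setminus\{s_0\}$. Its complement in $\Delta$ is connected. Join $s_0$ to points on both sides of $\Sigma$ near $y_*$ by paths in this complement. Take $B$ and $B'$ so small that the sets $Y_i(\bar B\cup\bar B')$ miss the paths and a neighborhood of $y_*$ containing their ends. By \eqref{vanish} and analytic continuation, $\ell(\eta^\nu(\cdot,y))$ vanishes on both sides of $\Sigma$ near $y_*$.

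The area integrals in \eqref{ell} are holomorphic at $y_*$. By the residue theorem, the continuations of the remaining term from the two sides differ at $y_*$ by $4\pi\sqrt{-1}\sum\pm r_i(s)$. Here the sum is over the pairs $(i,s)$ with $s\in J$ and $Y_i(s)=y_*$. Its only nonzero term is $\pm r_j(s_1)$. This contradiction proves the claim.

\subsection*{Step 5: the flux}
Since there are no residues,
\[
\Phi_n^\nu(y)=\int_{\gamma_n}\eta^\nu(s,y)\,ds
\]
does not depend on how $\gamma_n$ is indented to avoid poles. It is therefore holomorphic on $\Delta$ and continuous on $\bar\Delta$.

Let $\mu_i$ be the Laplacian of the subharmonic extension of $M_i$ to the complement of $E_i$. It is a finite positive measure on $E\setminus E_i$. Flux is conformally invariant, so the Laplacian of $u_i$ has mass $2\mu_i(E_n)$ on $F_n$ when $n\neq i$.

For $y\in\dee\Delta$, the function $\eta^\nu(\cdot,y)$ is a combination of the finitely many $\eta_i$ selected in Step 1. The coefficients are holomorphic and uniformly bounded on all of $N$. Green's formula gives
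\[
|\Phi_n^\nu(y)|\le C\sum_i\mu_i(E_n),\qquad y\in\dee\Delta.
\]
The right side tends to zero because the $E_n$ are disjoint. By the maximum principle and \eqref{interp},
\[
\int_{\gamma_n}\eta_n\,ds\longrightarrow0 .
\]

The modulus of this integral is the flux of $M_n$ across $\dee U_n$, which equals $\mu_n(E\setminus E_n)$. Fix an index $m$. Harnack's inequality gives $M_n\ge cg$ on $\dee U_m$, with $c>0$ independent of $n$. Comparison with the $g_j$ extends this to $\Om\cap U_m$. For $n\ne m$, Lemma \ref{small} applied to $M_n-cg$ shows that $\mu_n(E_m)$ is at least $2\pi c$ times the harmonic measure of $E_m$ at $a$. So the flux does not tend to zero. This contradiction proves Theorem \ref{denom}. \qed

\section{Proof of Theorem \ref{three}}

Assume that \eqref{bell} holds locally, that $\Om$ is normalized, and that $\Om$ is infinitely connected. Choose $a$ to be a generic point of the disc where \eqref{bell} holds, and put
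\[
k(z,w)=\frac{K(z,w)K(a,a)}{K(z,a)K(a,w)},\qquad \F=\F(k).
\]
The factor $A$ cancels in $k$. By Lemma \ref{field}, the field $\F$ is finitely generated, has transcendence degree one or two, and contains functions satisfying \eqref{PQ}.

If the degree is one, choose a nonconstant $t\in\F$. The first sum in \eqref{PQ} is algebraic over $\C(t(z),\ov{t(w)})$. Its reciprocal is therefore a kernel of finite rank divided by a polynomial in $t(z)$ and $\ov{t(w)}$. This contradicts Theorem \ref{denom}, so the degree is two.

\subsection*{The polar divisor}
Let $V'$ be a smooth projective surface with function field $\F$, and let $W$ be its complex conjugate. Then $k$ defines a rational function $R$ on $V'\times W$. Consider the components of its polar divisor that project onto both factors. There is at least one, since otherwise $R$ would be regular on a product of affine open sets and $K$ would have finite rank.

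The fibers of the union of these components define a nonconstant rational map from $V'$ to a Chow variety of curves in $W$. Blow up $V'$ to a surface $V$ on which this map is a morphism $\gamma$. Let $D\subset V\times W$ be the strict transform of the union. Every fiber $D^v\subset W$ is now a proper subvariety. The other components of the polar divisor lie in $D^0\times W$ and $V\times D^1$, where $D^0$ and $D^1$ are curves or empty.

For general $p\in W$, the fiber $D_p\subset V$ is a curve contained in the polar set of $R(\cdot,p)$. These curves are numerically equivalent, and a general one misses any given point of $V$. Hence $D_p$ is nef and $D_p^2\ge0$.

Suppose that $D_p^2=0$, and let $C$ be a component of a general $D_p$. A general $D_{p'}$ is disjoint from $C$, so the curves $D^v$ with $v\in C$ all lie in one fixed curve. Thus $\gamma$ is constant on $C$. Let $t\in\F$ be the pullback of a nonconstant rational function on $\gamma(V)$.

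On each component of $D$, the function $t$ is then algebraic over $\C(W)$. By the Hermitian symmetry of $k$, the conjugate function $\bar t\in\C(W)$ is algebraic over $\C(V)$ there. If $t$ and $\bar t$ were algebraically independent on the component, both $\C(V)$ and $\C(W)$ would be algebraic over $\C(t,\bar t)$. This is impossible, since the component has dimension three. So $Q(t,\bar t)$ vanishes on $D$ for some nonzero polynomial $Q$. A power of $Q(t,\bar t)$ times $R$ is regular on a product of affine open sets, and therefore has finite rank. This again contradicts Theorem \ref{denom}.

We conclude that $D_p^2>0$. A nef divisor with positive square is big \cite[\S2.2]{La}. Explicitly, let $L(nD_p)$ be the space of rational functions with poles bounded by $nD_p$. These spaces generate $\F$, and
\begin{equation}\label{big}
\dim L(nD_p)\ge cn^2\quad\text{for large $n$, with $c>0$.}
\end{equation}
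We shall contradict \eqref{big}.

\subsection*{Bounded functions}
The elements of $\F$ are meromorphic on $\Om$. They define a holomorphic map $\phi:\Om\to V$ and an antiholomorphic map $w\mapsto p(w)\in W$. Both map every disc to a Zariski dense set. Write $D_w=D_{p(w)}$, and ignore the discrete set of $w$ for which $p(w)$ is not general or $K(a,w)=0$.

\begin{lem}\label{avoid}
Let $\psi:\Om\to V$ be holomorphic or antiholomorphic, with Zariski dense image. Suppose that $R(\psi(z),p(w))$ is a nonzero multiple, depending only on $w$, of $K_w(z)/K_a(z)$ in the first case or of $\ov{\Lambda_w(z)/\Lambda_a(z)}$ in the second. Then, for $w$ in a dense open set, $D_w$ has a neighborhood whose preimage under $\psi$ is relatively compact in $\Om$.
\end{lem}

\begin{proof}
Let $T$ be the countable set consisting of $\infty$, the points of $\psi^{-1}(D^0)$, and the zeros and poles of $K_a$ and $\Lambda_a$. For $z\notin T$, the point $\psi(z)$ determines $K_z$, respectively $\Lambda_z$, up to a constant factor. So $\psi$ is injective off $T$.

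For each $z$, the set of $w$ with $\psi(z)\in D_w$ is discrete. Hence $\psi^{-1}(D_w)$ misses $T$ for all $w$ outside a countable set. For such $w$, let $z\ne w$ be in $\psi^{-1}(D_w)$. Since $R(\psi(\cdot),p(w))$ is finite at $z$, the point $\psi(z)$ must be one of the finitely many points of indeterminacy of $R(\cdot,p(w))$. Thus $\psi^{-1}(D_w)$ is finite.

The number of its points, counted with multiplicity, is lower semicontinuous in $w$. By Baire's theorem, every open set contains a smaller one on which this number is bounded, and hence one on which it is constant. Take $w_0$ in such a set. By Rouch\'e's theorem, $\psi^{-1}(D_w)$ stays in a fixed compact set for $w$ near $w_0$.

Suppose that $z_j\to E$ and $\psi(z_j)\to v\in D_{w_0}$. Let $\delta$ be a local equation for $D$ at $(v,p(w_0))$. The function $\delta(v,p(w))$ vanishes at $w_0$, but not identically. Hurwitz's theorem gives points $w_j\to w_0$ with $\psi(z_j)\in D_{w_j}$, which is a contradiction.
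\end{proof}

Let $\mathcal B$ be the ring of meromorphic functions on $\Om$ that are bounded near $E$. Lemma \ref{avoid} with $\psi=\phi$ gives $L(nD_w)\subset\mathcal B$ for suitable $w$. Hence $\F$ lies in the quotient field of $\mathcal B$. Since $\F$ has transcendence degree two, $\mathcal B$ contains a function that is not rational.

If $h\in\mathcal B$ is not zero, then $\log|h|$, less a finite sum of Green's functions, is subharmonic and bounded above. It therefore has a finite limit along almost every path. So every nonzero $h\in\F$ has a finite nonzero limit $h(x)$ along almost every path $x$. In particular, \emph{an element of $\F$ is determined by its limits on any set of paths of positive probability}.

By Lemma \ref{martin}, $K_w(z_k)/\dee g(z_k)$ tends to $\kappa_w(x):=-\frac2\pi\bar\dee M_x(w)$, and $\Lambda_w(z_k)/\dee g(z_k)$ tends to $\ov{\kappa_w(x)}$.

\begin{lem}\label{unique}
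If $h\in\F$ and $\ov{\kappa_w(x)}=h(x)\kappa_a(x)$ almost surely, then $\Lambda_w=hK_a$.
\end{lem}

\begin{proof}
Write $h=b_2/b_1$ with $b_i\in\mathcal B$, and put $\xi=b_1\Lambda_w-b_2K_a$. Then $\xi=b_1\dee v_1+b_2\dee v_2$, where the $v_i$ are harmonic near $E$ and small at $E$. The bounded function $(b_1v_1+b_2v_2)/g$ tends to zero at $Z_\lambda$ almost surely. With \eqref{energy}, this gives
\[
\frac1\epsilon\int_{g<\epsilon}|\xi||\nabla g|\,dA
=\frac\pi\epsilon\int_0^\epsilon\EE\Bigl|\frac\xi{\dee g}(Z_\lambda)\Bigr|\,d\lambda\longrightarrow0 .
\]
Let $b\in\mathcal B$. Apply Stokes' theorem to $\min(g_j/\epsilon,1)\,b\xi\,dz$ and let $j\to\infty$. This is allowed because the cutoffs have bounded Dirichlet integrals and $b\xi$ is square integrable near $E$. Letting $\epsilon\to0$, we find that the finitely many residues of $b\xi\,dz$ in $\Om$ have sum zero.

Replace $b$ by $b/(z-\zeta)$ with $\zeta\in\Om$. It follows that $b(\zeta)\xi(\zeta)$ is a rational function of $\zeta$. This holds both for $b=1$ and for a nonrational $b$, so $\xi=0$.
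\end{proof}

\subsection*{A substitute for the double}
Partition $E$ into three pieces $E^1,E^2,E^3$. For almost every path $x'$, we may substitute the limits $b_j(x')$ and $c_l(x')$ in \eqref{PQ}. This shows that $k(\cdot,w)$ tends to an element $r_{x'}\in\F$ as $w$ runs along $x'$. By \eqref{Klim},
\[
-\tfrac2\pi K(a,a)\,\dee M_{x'}=h_{x'}K_a,\qquad h_{x'}:=\ov{\kappa_a(x')}\,r_{x'} .
\]
The function $M_{x'}$ is not constant, by Lemma \ref{martin}(b), and so $h_{x'}\ne0$. If $x'$ ends in $E^3$, parts (b) and (c) of that lemma show that
\begin{equation}\label{real}
h_{x'}(x)\kappa_a(x)\ \text{is real and nonzero}
\end{equation}
for almost every $x$ ending in $E^1\cup E^2$.

Fix one such path $x''$. We claim that the field $\F_1$ generated by the quotients $h_{x'}/h_{x''}$, with $x'$ ending in $E^3$, is all of $\F$. Consider the linear system
\[
\frac{r_{x'}}{r_{x''}}\sum_jX_j\ov{b_j(x')}=\sum_lY_l\ov{c_l(x')},
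\]
indexed by these paths. It has a solution with $X\ne0$ in $\F$, and hence one in $\F_1$. By the uniqueness of limits, applied in the second variable,
\[
\frac{k(z,w)}{r_{x''}(z)}\sum_jX_j(z)\ov{b_j(w)}=\sum_lY_l(z)\ov{c_l(w)}.
\]
Lemma \ref{field}(a) gives $k(\cdot,w)/r_{x''}\in\F_1$. Since $k(\cdot,a)=1$, the claim follows.

By \eqref{real}, $\F$ thus has finitely many generators whose limits are real on almost all paths ending in $E^1\cup E^2$. So for each $h\in\F$ there is a unique $h^*\in\F$ with $h^*(x)=\ov{h(x)}$ on those paths. Also by \eqref{real}, $\ov{\kappa_a(x)}=\beta(x)\kappa_a(x)$ there, where $\beta=h_{x''}/h_{x''}^*$.

Repeat the argument with $E^2$ in place of $E^3$. The resulting functions have the same limits on paths ending in $E^1$, so they are the same functions. Therefore
\[
h^*(x)=\ov{h(x)},\qquad \ov{\kappa_a(x)}=\beta(x)\kappa_a(x)
\]
hold for almost every path. Since $\kappa_w(x)=(K_w/K_a)(x)\,\kappa_a(x)$, Lemma \ref{unique} yields $\Lambda_w=(K_w/K_a)^*\beta K_a$. In particular,
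\[
(K_w/K_a)^*=\Lambda_w/\Lambda_a .
\]

The embedding $h\mapsto\ov{h^*}$ of $\F$ defines an antiholomorphic map $\tilde\phi:\Om\to V$ with Zariski dense image. The last identity says that Lemma \ref{avoid} applies to $\tilde\phi$. Choose $w$ for which the conclusion of that lemma holds for both $\phi$ and $\tilde\phi$.

We finish with a pole count of the kind used for quadrature domains in \cite{AS}. If $h\in L(nD_w)$, then $h$ and $h^*$ belong to $\mathcal B$, and their poles are bounded by $n$ times fixed finite divisors. On a subspace of codimension at most $Cn$, neither function has any poles. For $h$ in that subspace, $h-\ov{h^*}$ is a bounded harmonic function with limit zero along almost every path. It vanishes identically, so $h$ is constant. Hence $\dim L(nD_w)\le Cn+1$, contrary to \eqref{big}. This proves Theorem \ref{three}. \qed

\section{Proofs of Theorem \ref{two} and Corollary \ref{szego}}

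\begin{proof}[Proof of Theorem \ref{two}]
By Theorem \ref{three} with $A=1$, we may assume that $\Om^*$ is finitely connected. The rest is essentially Bell's argument in \cite[\S4]{B3}, shortened by Lemma \ref{field}.

Let $\mathcal M$ be the function field of the double of $\Om^*$, and let $f$ be any proper map onto the disc. The form $K_w\,dz$ extends to the double with its only pole at the mirror image of $w$. So the quotients $K_w/K_a$ separate generic points of the double, and they generate $\mathcal M$. Formula \eqref{bell} with $A=f'$ now gives $\F(K)=\mathcal M(f')$. By Lemma \ref{field}, $K$ is a rational combination of $H_1,\dots,H_m$ exactly when
\[
\mathcal M(f')\subset\C(H_1,\dots,H_m).
\]

If $f$ and $f'$ are algebraically dependent, then $\F(K)$ is a function field in one variable and has two generators. This condition does not depend on $f$, since $\F(K)$ does not. If $\Om^*$ is simply connected and $f$ is a Riemann map, then $\F(K)=\C(f,f')$.

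Conversely, suppose that two functions suffice and that $f$ and $f'$ are algebraically independent. Then $H_1$ and $H_2$ are algebraically independent. A subfield of transcendence degree one of a rational function field is rational, by the extended L\"uroth theorem. So the double has genus zero and $\Om^*$ is simply connected.

Finally, if one function suffices, L\"uroth's theorem shows that both $\mathcal M$ and $\mathcal M(f')$ are generated by one element. The converse is immediate.
\end{proof}

\begin{proof}[Proof of Corollary \ref{szego}]
We use the classical hyperelliptic form of the Szeg\H o kernel (compare \cite{Fa}). For a finite union $E$ of intervals, put
\[
H(z)=\exp\Bigl(\frac14\int_E\frac{dx}{x-z}\Bigr),
\]
and
\[
S(z,w)=\frac{H(z)/\ov{H(w)}-\ov{H(w)}/H(z)}{4\pi(z-\bar w)},\qquad
L(z,w)=\frac{H(z)/H(w)+H(w)/H(z)}{4\pi(z-w)}.
\]
Both functions are in the Hardy space of the complement of $E$, apart from the simple pole of $L$ at $w$, which has residue $1/2\pi$. On the upper and lower sides of the slits, the unit tangent is $T=\pm1$ and $\ov H=\mp iH$. Hence $\ov{S(z,w)}=L(z,w)T/i$ there. This identity characterizes the Szeg\H o and Garabedian kernels.

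The formula for $S$ passes to the limit as finite unions of intervals decrease to a compact set $E$. It exhibits $S$ as a rational combination of $z$ and $H$, and shows that $(z-\bar w)^2S^2$ has finite rank. For $E$ as in the corollary, $\Om^*$ is infinitely connected, and Theorem \ref{two} gives the assertion about $K$.
\end{proof}

\end{document}
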